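\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\G{\Gamma}
\def\e{\varepsilon}

\begin{document}

\title[Continua of rotating vortex configurations]
{Continua of relative equilibria with arbitrarily many point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finiteness problem for uniformly rotating configurations of point vortices in the plane. To our knowledge, the only continuum of such configurations known so far is the five-vortex rhombus of Roberts. We prove that for every $n\ge1$ there is a continuum consisting of $4n$ vortices of circulation $1$ and one vortex of circulation $-\frac12$. The positive vortices are located at
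\[
\pm\sqrt{\tau_j+c},\qquad \pm i\sqrt{\tau_j-c},\qquad j=1,\dots,n,
\]
where $0<\tau_1<\dots<\tau_n$ are fixed and $c\in(-\tau_1,\tau_1)$ is free. Thus finiteness can fail when all vortices but one are identical and the negative circulation is an arbitrarily small fraction of the total. By a blow-up analysis based on local Pohozaev identities, we show that these examples are the equality case of a sharp finiteness theorem. If vortices with arbitrary circulations $\G_j>0$ lie on prescribed lines through the center of rotation, and the center carries a circulation $\gamma\ge-\frac12\min_j\G_j$, then the number of relative equilibria is finite up to scaling, with the above families as the only exceptions.
\end{abstract}
\maketitle

\section{Introduction}

One of the first questions about a nonlinear system is whether its solutions are isolated once the symmetries have been removed. For the relative equilibria of the planar $n$-body problem with positive masses, this is the sixth problem on Smale's list \cite{Smale}. It was solved for four bodies by Hampton-Moeckel \cite{HM06}, and for five bodies, apart from a set of masses of codimension two, by Albouy-Kaloshin \cite{AK}. That exceptional set was removed recently in \cite{CT,LL,Tomar}. Some condition on the masses is needed, since Roberts \cite{Roberts} found a continuum of five bodies, one of which has negative mass.

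This paper concerns the same question for point vortices, where both signs are physically meaningful. Vortices with circulations $\G_j$ at distinct points $z_j\in\C$ move according to
\[
\frac{d\bar z_j}{dt}=\frac1{2\pi i}\sum_{k\ne j}\frac{\G_k}{z_j-z_k}.
\]
They rotate rigidly about the origin with angular velocity $\omega/2\pi$ if and only if
\begin{equation}\label{eq:re}
\sum_{k\ne j}\frac{\G_k}{z_j-z_k}=\omega\bar z_j\qquad\text{for all }j.
\end{equation}
Solutions of \eqref{eq:re} are called relative equilibria, or vortex crystals; see the survey \cite{ANSTV}. They are also the central configurations of the logarithmic potential. Their finiteness was studied by O'Neil \cite{ONeil}, for four vortices by Hampton-Moeckel \cite{HM09} and Yu \cite{Yu}, and for five vortices by Yu-Zhu \cite{YZ}. Xue \cite{Xue} recently proved finiteness for any number of vortices with generic circulations.

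Much less is known about the circulations for which finiteness fails. When $\omega=0$, the Adler-Moser polynomials give many continuous families \cite{Bartman,ANSTV}. When $\omega\neq0$, we know of only one earlier example, the vortex version of Roberts' continuum: four vortices of circulation $1$ form a rhombus of fixed side length, with a vortex of circulation $-\frac12$ at its center. This raises two questions. Are there rotating continua with more than five vortices? And must the negative circulation be a definite fraction of the total? We show that the answer to the first question is yes and the answer to the second is no.

It is convenient to treat a vortex at the origin separately. Let $z_1,\dots,z_N$ be distinct nonzero points with circulations $\G_1,\dots,\G_N$. Let $\gamma\in\R$ be the circulation at the origin, where $\gamma=0$ means that the origin is empty. Then \eqref{eq:re} becomes
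\begin{align}
\frac{\gamma}{z_j}+\sum_{k\ne j}\frac{\G_k}{z_j-z_k}&=\omega\bar z_j,\qquad j=1,\dots,N,\label{eq:main}\\
\gamma\sum_{k=1}^N\frac{\G_k}{z_k}&=0.\label{eq:center}
\end{align}
We always assume $\omega\ne0$, and after a dilation we may take $|\omega|=1$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge1$, $N=4n$, $\G_1=\dots=\G_N=1$ and $\gamma=-\frac12$. There are numbers $0<\tau_1<\dots<\tau_n$ such that for every $c\in(-\tau_1,\tau_1)$ the points
\begin{equation}\label{eq:family}
\pm\sqrt{\tau_j+c},\qquad \pm i\sqrt{\tau_j-c},\qquad j=1,\dots,n,
\end{equation}
solve \eqref{eq:main}--\eqref{eq:center} with $\omega=1$. For $0\le c<\tau_1$, no two of these configurations are similar.
\end{thm}

The numbers $\tau_j$ are determined by
\begin{equation}\label{eq:tau}
\frac1{\tau_j}+\sum_{k\ne j}\frac{4\tau_j}{\tau_j^2-\tau_k^2}=1,\qquad j=1,\dots,n.
\end{equation}
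The first two cases are
\[
n=1:\quad \tau_1=1,\qquad\qquad
n=2:\quad \tau_1=3-\frac3{\sqrt2},\quad \tau_2=3+\frac3{\sqrt2}.
\]
The first is Roberts' rhombus, and the second is a continuum of nine vortices. In general the ratio of the negative circulation to the total positive circulation is $-1/(8n)$, which tends to zero.

Along the family \eqref{eq:family}, each vortex stays on a line through the center. Our second result shows that among all such motions, the value $-\frac12$ is a sharp threshold, and it identifies the configurations that attain it.

\begin{thm}\label{thm:sharp}
Let $\G_1,\dots,\G_N>0$ and
\[
\gamma\ge-\frac12\min_j\G_j.
\]
Let $\ell_1,\dots,\ell_N$ be real lines through the origin, not necessarily distinct. Then \eqref{eq:main}--\eqref{eq:center} has infinitely many solutions with $|\omega|=1$ and $z_j\in\ell_j$ for all $j$ if and only if the following three conditions hold:
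\begin{itemize}
\item[(1)] $N=4n$ for some $n\ge1$;
\item[(2)] $\G_1=\dots=\G_N=-2\gamma$;
\item[(3)] the list $\ell_1,\dots,\ell_N$ consists of two perpendicular lines, each repeated $2n$ times.
\end{itemize}
\end{thm}

When (1)--(3) hold, the only solutions are those of Theorem \ref{thm:main}, up to rotation, scaling and relabeling; see Theorem \ref{thm:two}. Taking $\gamma\ge0$ in Theorem \ref{thm:sharp}, we find that for any number of vortices and all positive circulations, the polar angles determine a relative equilibrium up to scaling and finitely many choices. We do not settle the unrestricted finiteness problem for positive circulations.

The proof of Theorem \ref{thm:main} is short, and rests on a hidden symmetry. For a configuration that is symmetric about the origin, we pass to the variables $t_j=z_j^2$. The central vortex then cancels the interaction of each vortex with its opposite. On the coordinate axes the rotation term $\bar z_j/z_j$ equals $\pm1$, so the reduced system is invariant under the translation $t_j\mapsto t_j+c$. One solution of the reduced system is obtained from the concavity argument of Stieltjes \cite[\S6.7]{Szego}, and its translates give \eqref{eq:family}.

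For Theorem \ref{thm:sharp} we complexify the equations and treat $z_j$ and $\bar z_j$ as two sets of holomorphic coordinates, following Albouy-Kaloshin \cite{AK} and Yu \cite{Yu}. As in \cite{Xue} and in the work of Enciso and Peralta-Salas on point charges \cite{EP}, infinitely many solutions yield meromorphic functions on a compact Riemann surface. These must blow up somewhere, and there the vortices form clusters in each of the two sets of coordinates. In \cite{AK,Yu,YZ} the possible cluster diagrams are listed one by one, which restricts the number of particles. We use instead two facts that hold for all diagrams. The first is a local Pohozaev identity for each cluster, which extends the virial identity used for colliding vortices in \cite{ONeil} to clusters at infinity. The second is that no cluster carries more than half of the escaping circulation. Together they give the threshold and its equality case.

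The paper is arranged as follows. Section \ref{sec:basic} contains the virial identities and the study of the reduced system. In Section \ref{sec:local} we analyze a blow-up point. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:proof}. In Section \ref{sec:two} we treat identical vortices on two perpendicular lines with an arbitrary central circulation, a problem studied in \cite{ABB}. Section \ref{sec:appendix} recalls a standard fact about algebraic curves.

\section{Some basic lemmas}\label{sec:basic}

For $J\subset\{1,\dots,N\}$ we write
\[
m(J)=\sum_{j\in J}\G_j,\qquad q(J)=\sum_{j\in J}\G_j^2,\qquad
L(J)=\sum_{\substack{j,k\in J\\ j<k}}\G_j\G_k=\frac{m(J)^2-q(J)}2.
\]

\begin{lem}\label{lem:virial}
If $z_j$, $j\in J$, are distinct and $a\in\C$, then
\[
\sum_{\substack{j,k\in J\\ j\ne k}}\frac{\G_j\G_k}{z_j-z_k}=0,\qquad
\sum_{\substack{j,k\in J\\ j\ne k}}\frac{\G_j\G_k(z_j-a)}{z_j-z_k}=L(J).
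\]
\end{lem}

\begin{proof}
Add the terms with indices $(j,k)$ and $(k,j)$.
\end{proof}

Next we reduce the equations for symmetric configurations on the axes.

\begin{lem}\label{lem:reduce}
Let $t_1,\dots,t_K$ be distinct nonzero real numbers, and put $\e_j=\operatorname{sgn}t_j$ and $\beta=\gamma+\frac12$. Place a vortex of circulation $1$ at each of the $2K$ square roots of these numbers. This configuration solves \eqref{eq:main}--\eqref{eq:center} if and only if
\begin{equation}\label{eq:t}
\frac{\beta}{t_j}+\sum_{k\ne j}\frac{2}{t_j-t_k}=\omega\e_j,\qquad j=1,\dots,K.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{eq:center} holds by symmetry. At a point $z$ with $z^2=t_j$, the left side of \eqref{eq:main} is
\[
\frac\gamma z+\frac1{2z}+\sum_{k\ne j}\frac{2z}{z^2-t_k}
=z\Big(\frac\beta{t_j}+\sum_{k\ne j}\frac2{t_j-t_k}\Big).
\]
Since $z$ is real or purely imaginary according to the sign of $t_j$, the right side is $\omega\e_jz$.
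\end{proof}

We now solve \eqref{eq:t} for $\beta\ge0$. Fix integers $n_-,n_+\ge1$, and let $K=n_-+n_+$. Put $\e_j=-1$ for $j\le n_-$ and $\e_j=1$ for $j>n_-$.

\begin{lem}\label{lem:concave}
Let $\omega=1$.
\begin{itemize}
\item[(1)] If $\beta>0$, then \eqref{eq:t} has exactly one solution with
\[
t_1<\dots<t_{n_-}<0<t_{n_-+1}<\dots<t_K.
\]
\item[(2)] Let $\beta=0$, and consider \eqref{eq:t}, without its first term, on the cone $t_1<\dots<t_K$. If $n_-\ne n_+$, there is no solution. If $n_-=n_+=n$, then \eqref{eq:tau} has a unique solution $0<\tau_1<\dots<\tau_n$, and the solutions of \eqref{eq:t} are exactly
\[
(c-\tau_n,\dots,c-\tau_1,\ c+\tau_1,\dots,c+\tau_n),\qquad c\in\R.
\]
\end{itemize}
\end{lem}

\begin{proof}
In both cases the domain is convex, and the solutions are the critical points of
\[
E(t)=2\sum_{j<k}\log(t_k-t_j)+\beta\sum_j\log|t_j|-\sum_j\e_jt_j,
\]
where the middle term is omitted if $\beta=0$. The Hessian is
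\begin{equation}\label{eq:hess}
D^2E(t)(v,v)=-2\sum_{j<k}\frac{(v_j-v_k)^2}{(t_j-t_k)^2}-\beta\sum_j\frac{v_j^2}{t_j^2}.
\end{equation}

(1) On the domain we have $\e_jt_j=|t_j|$, so $E\to-\infty$ as $|t|\to\infty$. On bounded sets every logarithm is bounded above, and at least one tends to $-\infty$ at the boundary. Hence $E$ attains its maximum. By \eqref{eq:hess} it is strictly concave, so it has no other critical point.

(2) Summing \eqref{eq:t} over $j$ gives $n_+-n_-=0$. Assume therefore that $n_\pm=n$. For the same reasons as in (1), the function
\[
\sum_j\log\tau_j+2\sum_{j<k}\log(\tau_k^2-\tau_j^2)-\sum_j\tau_j
\]
attains its maximum on $0<\tau_1<\dots<\tau_n$. Its critical point equations are \eqref{eq:tau}. Since
\[
\frac2{\tau_j+\tau_j}+\sum_{k\ne j}\Big(\frac2{\tau_j-\tau_k}+\frac2{\tau_j+\tau_k}\Big)
=\frac1{\tau_j}+\sum_{k\ne j}\frac{4\tau_j}{\tau_j^2-\tau_k^2},
\]
a vector $(-\tau_n,\dots,-\tau_1,\tau_1,\dots,\tau_n)$ solves \eqref{eq:t} if and only if \eqref{eq:tau} holds. Every translate of a solution is again a solution, because \eqref{eq:t} now involves only the differences $t_j-t_k$.

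Conversely, let $t$ and $t+v$ be two solutions. Then
\[
0=\big(DE(t+v)-DE(t)\big)v=\int_0^1D^2E(t+sv)(v,v)\,ds,
\]
and \eqref{eq:hess} shows that all $v_j$ are equal. Only one translate is symmetric about $0$, so the solution of \eqref{eq:tau} is unique.
\end{proof}

\section{Local blow-up behavior}\label{sec:local}

In this section $\G_1,\dots,\G_N$ are positive, $\gamma$ is any real number, and $u_1,\dots,u_N$ are complex constants with $|u_j|=1$. We consider functions $z_j$ that are meromorphic near a point $\xi$ of a Riemann surface, and we put
\[
w_j=u_jz_j.
\]
We assume that none of $z_j$, $z_j-z_k$, $w_j-w_k$ $(j\ne k)$ vanishes identically, and that for every $j$
\begin{align}
\frac\gamma{z_j}+\sum_{k\ne j}\frac{\G_k}{z_j-z_k}&=\omega w_j,\label{eq:z}\\
\frac\gamma{w_j}+\sum_{k\ne j}\frac{\G_k}{w_j-w_k}&=\omega z_j.\label{eq:w}
\end{align}
These assumptions are unchanged if we replace $(z_j,w_j,u_j)$ by $(w_j,z_j,\bar u_j)$.

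We write $O(1)$ for a function that is holomorphic at $\xi$, and $o(1)$ for one that also vanishes at $\xi$. Let
\[
I=\{j: z_j\text{ has a pole at }\xi\}=\{j: w_j\text{ has a pole at }\xi\},
\]
and let $I^c$ be its complement in $\{1,\dots,N\}$. We assume that $I$ is not empty.

\begin{defn}
Two indices $j,k\in I$ belong to the same \emph{row} if $z_j-z_k=o(1)$. They belong to the same \emph{column} if $w_j-w_k=o(1)$.
\end{defn}

The rows form a partition of $I$, and so do the columns. We denote rows by $C$ and columns by $D$. For each row $C$, choose one of the functions $z_j$, $j\in C$, call it $z_C$, and put $\zeta_j=z_j-z_C$ for $j\in C$. Then $z_C$ has a pole at $\xi$, and
\begin{equation}\label{eq:outside}
\zeta_j=o(1),\qquad \frac1{z_j}=o(1),\qquad \frac1{z_j-z_k}=O(1)\qquad\text{for }j\in C,\ k\notin C.
\end{equation}

We begin with a balancing condition.

\begin{lem}\label{lem:balance}
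For every row $C$ and every column $D$,
\[
\sum_{j\in C}\G_ju_j=0,\qquad \sum_{j\in D}\G_ju_j=0.
\]
Moreover, $u_j$ is independent of $j\in C\cap D$.
\end{lem}

\begin{proof}
Multiply \eqref{eq:z} by $\G_j$ and sum over $j\in C$. The interactions inside $C$ cancel by Lemma \ref{lem:virial}, and the remaining terms on the left are $O(1)$ by \eqref{eq:outside}. Thus
\[
O(1)=\omega\sum_{j\in C}\G_ju_jz_j=\omega z_C\sum_{j\in C}\G_ju_j+o(1).
\]
Since $z_C$ has a pole, the last sum is zero. The same argument applied to \eqref{eq:w} gives $\sum_{j\in D}\G_j\bar u_j=0$, and we take the complex conjugate.

If $j,k\in C\cap D$, then
\[
(u_j-u_k)z_j=(w_j-w_k)-u_k(z_j-z_k)=o(1).
\]
As $z_j$ has a pole, $u_j=u_k$.
\end{proof}

The next lemma is where we use that $|u_j|=1$ and $\G_j>0$.

\begin{lem}\label{lem:half}
For every row $C$ and every column $D$,
\[
m(C\cap D)\le\tfrac12m(D),\qquad m(C)\le\tfrac12m(I),\qquad m(D)\le\tfrac12m(I).
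\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:balance} and the triangle inequality,
\[
m(C\cap D)=\Big|\sum_{j\in C\cap D}\G_ju_j\Big|=\Big|\sum_{j\in D\setminus C}\G_ju_j\Big|\le m(D)-m(C\cap D).
\]
This is the first inequality. Summing it over all columns gives the second. The third follows by exchanging rows and columns.
\end{proof}

We now derive the Pohozaev identity.

\begin{lem}\label{lem:poho}
We have
\begin{equation}\label{eq:poho}
m(I)\big(\gamma+m(I^c)\big)+\tfrac12q(I)
=\sum_Cm(C)^2-\tfrac12m(I)^2
=\sum_Dm(D)^2-\tfrac12m(I)^2.
\end{equation}
\end{lem}

\begin{proof}
We compute the value of $\omega\sum_{j\in I}\G_jz_jw_j$ at $\xi$ in two ways.

\smallskip
\noindent\textbf{Step 1:} The identity on $I$.

Multiply \eqref{eq:z} by $\G_jz_j$ and sum over $j\in I$. For $j\in I$ and $k\in I^c$ we have $z_j/(z_j-z_k)=1+o(1)$. Hence Lemma \ref{lem:virial} with $a=0$ gives
\begin{equation}\label{eq:global}
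\omega\sum_{j\in I}\G_jz_jw_j=L(I)+m(I)\big(\gamma+m(I^c)\big)+o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 2:} The identity on a row.

Multiply \eqref{eq:z} by $\G_j\zeta_j$ and sum over $j\in C$. By Lemma \ref{lem:virial} with $a=z_C$ and by \eqref{eq:outside},
\[
L(C)+o(1)=\omega\sum_{j\in C}\G_ju_j\zeta_j(z_C+\zeta_j)=\omega z_C\sum_{j\in C}\G_ju_j\zeta_j+o(1).
\]
Now expand $z_jw_j=u_j(z_C+\zeta_j)^2$ and sum with the weights $\G_j$. The coefficient of $z_C^2$ is zero by Lemma \ref{lem:balance}. Therefore
\begin{equation}\label{eq:local}
\omega\sum_{j\in C}\G_jz_jw_j=2\omega z_C\sum_{j\in C}\G_ju_j\zeta_j+o(1)=2L(C)+o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 3:} Conclusion.

Sum \eqref{eq:local} over the rows, compare with \eqref{eq:global}, and evaluate at $\xi$. We get
\[
L(I)+m(I)\big(\gamma+m(I^c)\big)=2\sum_CL(C)=\sum_Cm(C)^2-q(I).
\]
Since $L(I)=\frac12m(I)^2-\frac12q(I)$, this is the first equality in \eqref{eq:poho}. Exchanging $z$ and $w$ gives the second.
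\end{proof}

Combining these lemmas, we obtain the main result of this section.

\begin{prop}\label{prop:local}
Under the assumptions of this section,
\begin{equation}\label{eq:ineq}
\gamma\le-m(I^c)-\frac{q(I)}{2m(I)}.
\end{equation}
If equality holds, then $I$ is the disjoint union of four sets, each of circulation $\frac14m(I)$, and there is a number $u$ such that $u_j=u$ on two of these sets and $u_j=-u$ on the other two.
\end{prop}

\begin{proof}
By Lemma \ref{lem:half},
\[
\sum_Cm(C)^2\le\tfrac12m(I)\sum_Cm(C)=\tfrac12m(I)^2.
\]
Inserting this in \eqref{eq:poho} gives \eqref{eq:ineq}.

Suppose that equality holds. Then all three expressions in \eqref{eq:poho} vanish, so every row and every column has circulation exactly $\frac12m(I)$. Thus there are two rows $C_1,C_2$ and two columns $D_1,D_2$. By Lemma \ref{lem:half}, each of the four sets $C_a\cap D_b$ has circulation at most $\frac14m(I)$. Their union is $I$, so each has circulation exactly $\frac14m(I)$. By Lemma \ref{lem:balance}, $u_j$ takes a single value $u_{ab}$ on $C_a\cap D_b$, and
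\[
u_{a1}+u_{a2}=0,\qquad u_{1b}+u_{2b}=0.
\]
Hence $u_{11}=u_{22}=-u_{12}=-u_{21}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\beta=\gamma+\frac12=0$. Let $\tau_1,\dots,\tau_n$ be given by Lemma \ref{lem:concave}(2), and let $|c|<\tau_1$. Then the numbers $c-\tau_j$ are negative and the numbers $c+\tau_j$ are positive. So the signs $\e_j$ fixed before Lemma \ref{lem:concave} are the actual signs of these $2n$ numbers, and they solve \eqref{eq:t} with $\omega=1$. Their square roots are the points \eqref{eq:family}. By Lemma \ref{lem:reduce}, these points solve \eqref{eq:main}--\eqref{eq:center}.

A similarity between two of these configurations fixes the origin, which is their centroid. It therefore preserves the ratio of the smallest to the largest of the numbers $|z_j|^2$. For $0\le c<\tau_1$ this ratio equals
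\[
\frac{\tau_1-c}{\tau_n+c},
\]
which is strictly decreasing in $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If (1)--(3) hold, we multiply the points \eqref{eq:family} by $\sqrt{\G_1}$, rotate them, and label them suitably. This gives infinitely many solutions on the prescribed lines.

Conversely, suppose that there are infinitely many solutions. We may assume that they all have the same $\omega\in\{1,-1\}$. Write
\[
\ell_j=\{z\in\C:\bar z=u_jz\},\qquad |u_j|=1.
\]
Two of these lines are perpendicular exactly when the corresponding constants are opposite. For each solution we have $w_j:=u_jz_j=\bar z_j$. Thus \eqref{eq:main} is \eqref{eq:z}, and its complex conjugate is \eqref{eq:w}.

It follows that the rational equations \eqref{eq:z}--\eqref{eq:w}, with $w_j=u_jz_j$, have infinitely many solutions in the set
\[
\Big\{z\in\C^N:\ \prod_jz_j\prod_{j<k}(z_j-z_k)(w_j-w_k)\ne0\Big\}.
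\]
By Lemma \ref{lem:curve}, they have a nonconstant meromorphic solution on a compact Riemann surface, and some $z_j$ has a pole at a point $\xi$. The assumptions of Section \ref{sec:local} hold at $\xi$. Put $\G_*=\min_j\G_j$. Since $q(I)\ge\G_*m(I)$, the hypothesis on $\gamma$ and Proposition \ref{prop:local} give
\[
-\frac{\G_*}2\le\gamma\le-m(I^c)-\frac{q(I)}{2m(I)}\le-\frac{\G_*}2.
\]
So equality holds throughout. Consequently $I^c$ is empty, every $\G_j$ equals $\G_*$, and $\gamma=-\frac12\G_*$. This is (2). The four sets in Proposition \ref{prop:local} then have the same number $n$ of elements, which gives (1) and (3).
\end{proof}

\begin{rem}
For positive $\G_j$ and any $\gamma$ and $\omega$, the distances $r_j=|z_j|$ also determine a solution up to rotation and finitely many choices. Indeed, normalize $z_1=r_1$ and replace $\bar z_j$ by $r_j^2/z_j$ in \eqref{eq:main}. If there were infinitely many solutions, Lemma \ref{lem:curve} would give a nonconstant meromorphic solution. Some $z_j$ with $j\ne1$ would then take the value $r_1$ at a point $\xi$. Let $J=\{k:z_k(\xi)=r_1\}$, which has at least two elements. Multiplying the $k$-th equation by $\G_k(z_k-r_1)$, summing over $J$ and evaluating at $\xi$, we get $L(J)=0$, which is impossible.

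Thus along a continuum with positive circulations, if one exists, both the distances to the center and the angles between the vortices must vary.
\end{rem}

\section{Identical vortices on two perpendicular lines}\label{sec:two}

Relative equilibria of identical vortices on two perpendicular lines were studied by Aref \cite{Aref} and by Aref-Beelen-Br{\o}ns \cite{ABB}. They derived a differential equation for the polynomials whose roots are the vortex positions, and \cite{ABB} proves existence and uniqueness when one of the lines carries two vortices. In our notation these papers concern $\gamma\in\{0,1\}$. The next theorem covers all numbers of vortices. It also shows that for identical outer vortices on two perpendicular lines, no lower bound on $\gamma$ is needed to single out the continua of Theorem \ref{thm:main}.

\begin{thm}\label{thm:two}
Let $p,p'\ge1$ and $\gamma\in\R$. Consider the solutions of \eqref{eq:main}--\eqref{eq:center} with $|\omega|=1$ and all $\G_j=1$ that have $p$ vortices on $\R\setminus\{0\}$ and the other $p'$ on $i\R\setminus\{0\}$. Every such solution is symmetric about the origin, so there are none unless $p$ and $p'$ are even. If they are even, the following holds up to relabeling.
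\begin{itemize}
\item[(1)] If $\gamma>-\frac12$, there is exactly one solution.
\item[(2)] If $\gamma=-\frac12$, there is no solution for $p\ne p'$. For $p=p'=2n$, the solutions are exactly the configurations \eqref{eq:family}.
\item[(3)] If $\gamma<-\frac12$, there are at most finitely many solutions. There are none if $\frac12(1-p-p')\le\gamma\le-\frac32$.
\end{itemize}
\end{thm}

\begin{proof}
Denote the positions by $x_1,\dots,x_p$ and $iy_1,\dots,iy_{p'}$. We divide the proof into four steps.

\smallskip
\noindent\textbf{Step 1:} The vortices on at least one axis are symmetric about the origin.

Put
\[
A(s)=\sum_{j}\frac{x_j}{s+x_j^2},\qquad B(s)=\sum_{k}\frac{y_k}{s+y_k^2}.
\]
The imaginary part of \eqref{eq:main} at $x_j$ says that $B(x_j^2)=0$. The real part of \eqref{eq:main} at $iy_k$ says that $A(y_k^2)=0$. Let $a$ be the number of distinct values among the $x_j^2$, and $b$ the number among the $y_k^2$. If $A\not\equiv0$, then $A$ has at most $a-1$ zeros, so $b\le a-1$. If $B\not\equiv0$, then likewise $a\le b-1$. Hence one of $A,B$ vanishes identically. After a rotation by $\pi/2$, which we use only in this step and the next, we may assume $B\equiv0$. The vanishing of its residues means that the set of the $y_k$ is symmetric.

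\smallskip
\noindent\textbf{Step 2:} The vortices on the other axis are symmetric as well.

Let $P(z)=\prod_j(z-x_j)$, $Q(z)=\prod_k(z-iy_k)$ and $Y=PQ$. By Step 1, $Q$ is even. Following \cite{Aref,ABB}, consider the polynomial
\[
zY''+2\gamma Y'-2\omega z^2(P'Q-PQ').
\]
At a root $z_j$ of $Y$ we have $\sum_{k\ne j}(z_j-z_k)^{-1}=Y''(z_j)/(2Y'(z_j))$. Hence \eqref{eq:main} says that this polynomial vanishes at all roots of $Y$. By \eqref{eq:center} it also vanishes at $0$. Its degree is at most $\deg Y+1$, so it equals $\alpha zY$ for a constant $\alpha$. That is,
\[
zQP''+(2zQ'+2\gamma Q-2\omega z^2Q)P'+(zQ''+2\gamma Q'+2\omega z^2Q'-\alpha zQ)P=0.
\]
Regard this as a linear equation for $P$. Its three coefficients are odd, even and odd, so $P(-z)$ is also a solution. The Wronskian $W$ of $P(z)$ and $P(-z)$ is a polynomial that satisfies
\[
zQW'+(2zQ'+2\gamma Q-2\omega z^2Q)W=0.
\]
Since $\omega\ne0$, comparing degrees gives $W=0$. Thus $P(-z)$ is a multiple of $P(z)$. As $P(0)\ne0$, the polynomial $P$ is even.

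\smallskip
\noindent\textbf{Step 3:} Proof of (1) and (2).

By Lemma \ref{lem:reduce}, we are reduced to \eqref{eq:t} with $n_+=p/2$, $n_-=p'/2$ and $K=n_++n_-\ge2$. Multiplying \eqref{eq:t} by $t_j$ and summing, we get
\begin{equation}\label{eq:P1}
\omega\sum_j|t_j|=K(K-1+\beta).
\end{equation}
For $\beta\ge0$ this forces $\omega=1$. Statements (1) and (2) now follow from Lemma \ref{lem:concave}. In case (2), the signs of the $t_j$ are the prescribed ones exactly when $|c|<\tau_1$.

\smallskip
\noindent\textbf{Step 4:} Proof of (3).

Now $\beta<0$. Divide \eqref{eq:t} by $t_j$ and sum. Since
\[
\frac2{t_j-t_k}\Big(\frac1{t_j}-\frac1{t_k}\Big)=-\frac2{t_jt_k},
\]
we obtain
\begin{equation}\label{eq:P2}
\omega\sum_j\frac1{|t_j|}=(1+\beta)\sum_j\frac1{t_j^2}-\Big(\sum_j\frac1{t_j}\Big)^2.
\end{equation}
If $1-K\le\beta\le-1$, then \eqref{eq:P1} gives $\omega\ge0$ and \eqref{eq:P2} gives $\omega\le0$. So there is no solution in this range, which is the range of $\gamma$ stated in (3).

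Suppose finally that there are infinitely many solutions. Infinitely many of them share the same $\omega$ and the same signs $\e_j$. By Lemma \ref{lem:curve}, system \eqref{eq:t} with these constants has a nonconstant meromorphic solution on a compact Riemann surface, with no $t_j$ and no $t_j-t_k$ identically zero. Some $t_j$ vanishes at a point $\xi$. Let $S$ be the set of all indices $j$ with $t_j(\xi)=0$, and let $s=|S|\ge1$. Multiply \eqref{eq:t} by $t_j$ and sum over $j\in S$. For $j\in S$ and $k\notin S$, the quotient $t_j/(t_j-t_k)$ vanishes at $\xi$. Evaluating at $\xi$, we find
\[
\beta s+s(s-1)=0.
\]
Thus $\beta=1-s$. Since $\beta<0$ and $s\le K$, this puts $\beta$ in the range $[1-K,-1]$, where there are no solutions. This contradiction completes the proof.
\end{proof}

\section{Appendix}\label{sec:appendix}

We recall the standard fact about algebraic curves that was used above.

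\begin{lem}\label{lem:curve}
Let $f_1,\dots,f_r,g$ be complex polynomials in $N$ variables, and suppose that
\[
V=\{z\in\C^N:f_1(z)=\dots=f_r(z)=0,\ g(z)\ne0\}
\]
is infinite. Then there are a compact connected Riemann surface $X$ and meromorphic functions $z_1,\dots,z_N$ on $X$, not all constant, such that $f_1(z)=\dots=f_r(z)=0$ and $g(z)\not\equiv0$ on $X$. Each nonconstant $z_j$ takes every value in $\C\cup\{\infty\}$.
\end{lem}

\begin{proof}
Adding the coordinate $1/g$ identifies $V$ with an affine algebraic set. Since $V$ is infinite, it has a component of positive dimension, and therefore contains an irreducible curve. Every such curve is birational to a nonsingular projective curve $X$ \cite[Chapter I, Corollary 6.11]{Hartshorne}. The coordinates pull back to the required functions. The last assertion holds because a nonconstant holomorphic map from $X$ to the Riemann sphere is open and has compact image.
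\end{proof}

\end{document}
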